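\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Perfect conductors of arbitrary shape]{Optimal gradient estimates for the perfect conductivity problem with inclusions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electric field between closely spaced perfect conductors, for the Laplace and $p$-Laplace equations in all dimensions. We allow any finite number of inclusions with $C^{1,\mathrm{Dini}}$ boundaries, and assume nothing about their convexity or about the set along which they nearly touch. We bound the field by the minimum cuts of an explicit network, identify its leading term, and prove matching lower bounds. For two inclusions with a gap of width $\eps+g(x')$, the field stays bounded as $\eps\to0$ whenever the contact set $\{g=0\}$ has positive area, however irregular it is. The converse holds for all inclusions without cavities when $p=2$, and for all convex inclusions for every $p$.
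\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with how the shape of nearly touching perfect conductors determines the size of the electric field between them. The question comes from high-contrast composites, where large fields in thin gaps can initiate damage.

For two strictly convex inclusions at distance $\eps$, the generic size of the field is $1/\rho_n(\eps)$, where
\[
\rho_2(\eps)=\sqrt\eps,\qquad \rho_3(\eps)=\eps|\ln\eps|,\qquad \rho_n(\eps)=\eps\quad(n\ge4).
\]
See Ammari, Kang and Lim \cite{akl}, Yun \cite{y}, and Bao, Li and Yin \cite{bly1}; the last paper also treats gaps of width $\eps+|x'|^m$. Several inclusions were considered in \cite{bly2,g}, asymptotic formulas in \cite{lly}, and $C^{1,\alpha}$ inclusions by Chen, Li and Xu \cite{clx}. For the $p$-Laplacian the rates are due to Gorb and Novikov \cite{gn} and Ciraolo and Sciammetta \cite{cs}, and the leading term to Dong, Yang and Zhu \cite{dyz}. We refer to \cite{dy} for a recent survey.

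Ju, Li and Xu \cite{jlx} discovered that a flat contact prevents blowup. They considered two convex inclusions which share a flat convex face $\Sigma'$ when $\eps=0$ and separate quadratically away from it. Up to a bounded term, their estimate is
\begin{equation}\label{old}
|\nabla u(x)|\le \frac{C\eps}{|\Sigma'|+\rho_n(\eps)}\,\frac1{\eps+\dist^2(x',\Sigma')}.
\end{equation}
The most general results that we know are those of Dong and Xu \cite{dx}. They treat the $p$-Laplacian with $C^{1,\gamma}$ boundaries, either for a flat convex face or for a point contact with gap comparable to $\eps+|x'|^{1+\gamma}$, and they find the leading term in the flat case.

In these works the contact set is a point or a convex face, and the gap opens like a given power of the distance to it. We remove both assumptions, together with convexity and the restriction to two inclusions, and we lower the regularity to $C^{1,\mathrm{Dini}}$.

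Let us fix the setting. Let $n\ge2$, $N\geq2$, $1<p<\infty$ and $0<r_0\le1$. Let $\omega$ be a continuous, nondecreasing, concave function on $[0,\infty)$ with $\omega(0)=0$ and
\[
\tilde\omega(s):=\int_0^s\frac{\omega(t)}t\,dt<\infty .
\]
Let $D\subset\R^n$ be a bounded open set and let $D_1,\dots,D_N$ be subdomains of $D$. We assume only the following.
\begin{itemize}
\item[(H1)] For each $z\in\partial D_i$ there are orthonormal coordinates $(x',x_n)$ centered at $z$ in which $D_i\cap B_{r_0}=\{x_n<h(x')\}\cap B_{r_0}$, where $h(0')=0$, $\nabla h(0')=0$ and $|\nabla h(x')-\nabla h(y')|\le\omega(|x'-y'|)$.
\item[(H2)] The closures $\overline D_i$ are pairwise disjoint, and $\dist(D_i,\partial D)\ge r_0$.
\end{itemize}
Set $\Omega=D\setminus\bigcup_i\overline D_i$, and write $A(\xi)=|\xi|^{p-2}\xi$ for vectors and for real numbers. Given a Lipschitz function $\varphi$ on $\R^n$, we consider
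\begin{equation}\label{eq}
\begin{cases}
\operatorname{div}A(\nabla u)=0&\text{in }\Omega,\\
u=C_i&\text{on }\overline D_i,\quad i=1,\dots,N,\\
\int_{\partial D_i}A(\nabla u)\cdot\nu_i=0,& i=1,\dots,N,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu_i$ is the outer unit normal of $D_i$ and the constants $C_i$ are unknown. The case $p=2$ is the problem of \cite{jlx}.

Let $X$ consist of the functions in $W^{1,p}(D)$ that are constant on each $D_i$, and let $X_0=X\cap W^{1,p}_0(D)$. The solution of \eqref{eq} is the minimizer of $\int_D|\nabla u|^p$ among $u\in X$ with $u-\varphi\in W_0^{1,p}(D)$. It satisfies
\begin{equation}\label{weak}
\int_DA(\nabla u)\cdot\nabla\phi=0\qquad\text{for all }\phi\in X_0 .
\end{equation}
By truncation, $u$ takes its values between $\min_{\partial D}\varphi$ and $\max_{\partial D}\varphi$. We put $M:=\osc_{\partial D}\varphi$.

A constant is called \emph{universal} if it depends only on $n,p,N,r_0,\omega$ and $\diam D$. Unless stated otherwise, $C$ and $c$ are positive universal constants, and $a\asymp b$ means $ca\le b\le Ca$. The constant $C(m)$ may also depend on $m$. The letter $\kappa$ denotes a universal nondecreasing function with $\kappa(0)=\kappa(0+)=0$, which may change from line to line. We use the notation
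\begin{gather*}
d_i(x)=\dist(x,D_i),\qquad \delta_{ij}=d_i+d_j,\qquad \eps_{ij}=\dist(D_i,D_j),\\
D_*=\{x\in D:\dist(x,\partial D)>r_0/2\},\qquad \Omega_*=\Omega\cap D_* .
\end{gather*}
The geometry enters our estimates through the numbers
\begin{equation}\label{defI}
\cI_{ij}:=\int_\Omega\frac{dx}{\delta_{ij}(x)^p},\qquad
\Lambda_{ij}:=\min_{S:\ i\in S,\ j\notin S}\ \sum_{k\in S,\ l\notin S}\cI_{kl}\qquad(i\ne j),
\end{equation}
where $S$ ranges over subsets of $\{1,\dots,N\}$. Thus $\Lambda_{ij}$ is the minimum cut between $i$ and $j$ in the network with conductances $\cI_{kl}$. For two inclusions, $\Lambda_{12}=\cI_{12}$. Since $\Omega$ contains a ball of radius $r_0/2$, we always have $\Lambda_{ij}\ge\cI_{ij}\ge c$.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H2)} and let $u$ solve \eqref{eq}. Then
\begin{equation}\label{diff}
|C_i-C_j|\le CM\Lambda_{ij}^{-1/(p-1)}\qquad(i\ne j).
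\end{equation}
If $x\in\Omega_*$ and $D_i,D_j$ are the two inclusions nearest to $x$, then for every $m\ge1$,
\begin{equation}\label{point}
|\nabla u(x)|\le\frac{CM}{\Lambda_{ij}^{1/(p-1)}\,\delta_{ij}(x)}+C(m)M\delta_{ij}(x)^m .
\end{equation}
In particular,
\begin{equation}\label{sup}
\|\nabla u\|_{L^\infty(D_*)}\le CM\Big(1+\max_{i\ne j}\frac1{\eps_{ij}\Lambda_{ij}^{1/(p-1)}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
(1) If $\partial D$ and $\varphi$ are $C^{1,\alpha}$, the boundary estimate of \cite{lie2} bounds $\nabla u$ in $D\setminus D_*$ independently of the $\eps_{ij}$. The Dini condition in (H1) cannot be dropped, since the gradient of a harmonic function may be unbounded near a $C^1$ boundary on which the function vanishes; see \cite{w}.

(2) The rate in a given gap is not a local quantity. Suppose that $D_1,D_2$ nearly touch at a point, that each of them nearly touches $D_3$ along a flat face of fixed size, and that the three distances equal $\eps$. Then all $\Lambda_{ij}\ge c\eps^{1-p}$, and there is no blowup even at the point contact.
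\end{remark}

Next we identify the leading term. Let $u_0$ minimize $\int_D|\nabla u_0|^p$ with boundary value $\varphi$ among the functions that equal \emph{one and the same} free constant on all the inclusions. Its flux through $\partial D_i$ is
\[
Q_i[\varphi]:=-\int_DA(\nabla u_0)\cdot\nabla\phi,
\]
where $\phi\in X_0$ is any function equal to $1$ on $D_i$ and to $0$ on the other inclusions. This does not depend on the choice of $\phi$, and $\sum_iQ_i[\varphi]=0$. For two inclusions it is the analogue of the blowup factor of \cite{gn,dyz}.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H2)} and $M>0$. There is a universal $r_1>0$ with the following property. If $x\in\Omega$, $\delta:=\delta_{ij}(x)\le r_1$, and $e$ is the value of $\nu_j$ at a point of $\partial D_j$ nearest to $x$, then for every $m\ge1$,
\begin{equation}\label{asym}
\Big|\nabla u(x)-\frac{C_i-C_j}{\delta}\,e\Big|\le\kappa(\delta)\frac{|C_i-C_j|}{\delta}+C(m)M\delta^m .
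\end{equation}
Moreover, with $\tau=\max_{k,l}|C_k-C_l|$, we have the approximate Kirchhoff law
\begin{equation}\label{kirch}
\Big|\sum_{j\ne i}\cI_{ij}\,A(C_i-C_j)-Q_i[\varphi]\Big|\le M^{p-1}\kappa(\tau/M),\qquad i=1,\dots,N .
\end{equation}
\end{theorem}

By \eqref{diff}, $\tau/M\to0$ when all $\Lambda_{kl}\to\infty$. For two inclusions we therefore have, uniformly in their shapes,
\begin{equation}\label{two}
A(C_1-C_2)=\frac{Q_1[\varphi]+o(1)M^{p-1}}{\cI_{12}}\qquad\text{as }\cI_{12}\to\infty .
\end{equation}

We turn to lower bounds. Some condition is needed: if $N=2$ and $D_2$ is sealed in a cavity of $D_1$ contained in $D$, then $C_1=C_2$ for every $\varphi$. Let $\varrho>0$.
\begin{itemize}
\item $D_i$ is \emph{$\varrho$-exposed} if some point of $\partial D_i$ has distance at least $\varrho$ from all other inclusions.
\item $D_i$ is \emph{$\varrho$-accessible} if there is $y\in\Omega$ with $\varrho\le d_i(y)\le r_0/4$ and $d_k(y)\ge2d_i(y)$ for $k\ne i$, which can be joined to $\partial D$ by a path in $\overline D$ on which $\min_kd_k\ge\varrho$.
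\end{itemize}

\begin{theorem}\label{thm3}
Assume {\rm(H1)--(H2)}. The lower bound
\begin{equation}\label{lower}
|C_i-C_j|\ge c\,\Lambda_{ij}^{-1/(p-1)}
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(i)] $p=2$, $\partial D$ is Lipschitz, $D_i,D_j$ are $\varrho$-accessible, and $\varphi$ is a suitable function with $\|\varphi\|_{C^2(\R^n)}\le1$. Here $c$ also depends on $D$ and $\varrho$.
\item[(ii)] $p$ is arbitrary, $N=2$, $\overline D_1\subset\{x_n>0\}$, $\overline D_2\subset\{x_n<0\}$, and $\varphi=x_n$.
\item[(iii)] $p$ and $N$ are arbitrary, $D_i,D_j$ are $\varrho$-exposed, $D$ is replaced by a suitable open subset $\widetilde D$ containing the inclusions with $\dist(D_k,\partial\widetilde D)\ge c$ for all $k$, and $\varphi$ is a suitable function with $|\varphi|\le1$. Here $c$ also depends on $\varrho$.
\end{itemize}
\end{theorem}

When $\eps_{ij}$ is small, \eqref{lower} gives $|\nabla u|\ge c\,\eps_{ij}^{-1}\Lambda_{ij}^{-1/(p-1)}$ somewhere on a shortest segment between $D_i$ and $D_j$. So Theorem \ref{thm1} is sharp configuration by configuration.

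\begin{remark}
Case (ii) covers every pair of convex inclusions, after a rigid motion. For $p\ne2$ we do not know whether \eqref{lower} can be achieved in every \emph{prescribed} $D$ for general accessible inclusions. The proof of (i) uses linearity and unique continuation, and the latter is open for the $p$-Laplacian when $n\ge3$; see \cite{me}.
\end{remark}

Finally, we return to the geometry of \cite{jlx,dx}. Let $N=2$ and $D_1=D_1^0+(0',\eps)$, where $D_1^0,D_2\Subset D$ are fixed, disjoint, touching domains satisfying (H1). Suppose that $\overline{D_1^0}\cap\overline{D_2}$ lies in a bounded open cylinder $U'\times(-H,H)$, inside which
\[
D_1^0=\{x_n>h_1(x')\},\qquad D_2=\{x_n<h_2(x')\},
\]
with $h_1,h_2\in C^1(\overline{U'})$ and $-H<h_2\le h_1<H$ on $\overline{U'}$. Put
\[
g=h_1-h_2,\qquad\Sigma'=\{g=0\},\qquad
\Theta(\eps)=\int_{U'}\Big(\frac{\eps}{\eps+g(x')}\Big)^{p-1}dx',
\]
and let $K(\eps)$ be the supremum of $\|\nabla u\|_{L^\infty(D_*)}$ over $\|\varphi\|_{C^2(\R^n)}\le1$.

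\begin{corollary}\label{cor}
For small $\eps>0$, with constants that may depend on $D,D_1^0,D_2$ and the cylinder, we have
\begin{equation}\label{corpoint}
|\nabla u(x)|\le\frac{CM}{\Theta(\eps)^{1/(p-1)}}\,\frac{\eps}{\eps+g(x')}+C(m)M(\eps+g(x'))^m
\end{equation}
at the points of $\Omega_*$ in the cylinder, and $K(\eps)\le C\Theta(\eps)^{-1/(p-1)}$. In particular, $K$ is bounded if $|\Sigma'|>0$. Suppose in addition that either
\begin{itemize}
\item[(a)] $p=2$, $\partial D$ is Lipschitz, and $\R^n\setminus\overline{D_1^0}$ and $\R^n\setminus\overline{D_2}$ are connected, or
\item[(b)] $D_1^0\subset\{x_n>0\}$ and $D_2\subset\{x_n<0\}$.
\end{itemize}
Then $K(\eps)\asymp\Theta(\eps)^{-1/(p-1)}$, and $K(\eps)\to\infty$ if and only if $|\Sigma'|=0$.
\end{corollary}

The contact may be curved, and $\Sigma'$ may be a Cantor set of positive measure. Even for convex $\Sigma'$, \eqref{corpoint} is sharper than \eqref{old}; see Subsection \ref{examples}.

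Several ideas below come from earlier work. Integrating the reciprocal of the gap width goes back to Keller \cite{k}, and network models for effective conductivities were justified in \cite{bk,no}. Barriers and flux balances in the gap were used in \cite{gn,cs}. Trapping $u$ between $C_i$ and $C_j$ up to a rapidly decaying error follows \cite{llby,dyz}. The regularized distance is in the spirit of \cite{lie1}, and the dual function used for Theorem \ref{thm3}(i) is a variant of the one in \cite{y}.

In Section \ref{s2} we prove a pointwise expansion in an arbitrary gap and deduce Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proof of Corollary \ref{cor} and some examples.

\section{Proof of Theorem \ref{thm1}}\label{s2}

We use the comparison principle and the continuity of $p$-harmonic functions up to a $C^1$ boundary on which they are constant \cite{hkm}. We also use two standard estimates. First, a nonnegative subsolution $w$ in a ball $B_r$ satisfies \cite[Chapter 3]{hkm}
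\begin{equation}\label{locmax}
\sup_{B_{r/2}}w\le C\Big(\frac1{|B_r|}\int_{B_r}w^p\Big)^{1/p}.
\end{equation}
Second, a $p$-harmonic function in $B_r$ with oscillation at most $K$ satisfies
\[
r\|\nabla w\|_{L^\infty(B_{r/2})}+r^{1+\beta}[\nabla w]_{C^\beta(B_{r/2})}\le CK
\]
for some $\beta=\beta(n,p)>0$ \cite{db,t}. Suppose $w_1,w_2$ are two such functions in $B_r(x)$ and $|w_1-w_2|\le\eta K$ with $\eta\le1$. By interpolation, with $\gamma=\beta/(1+\beta)$,
\begin{equation}\label{interior}
|\nabla w_1(x)|\le CK/r,\qquad|\nabla w_1(x)-\nabla w_2(x)|\le C\eta^\gamma K/r .
\end{equation}

\subsection{Outline of the proof of Theorem \ref{thm1}}

By concavity, $\omega\le\tilde\omega$, and both functions grow at most by the factor $\lambda$ when the argument is multiplied by $\lambda\ge1$. Put
\[
\vartheta(s):=\sqrt s+\tilde\omega(\sqrt s).
\]
The first lemma says that every narrow gap is close to a slab.

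\begin{lemma}\label{geo}
Let $x\in\Omega$ and $\ell=\delta_{ij}(x)\le(r_0/8)^2$. Let $z_i\in\partial D_i$ and $z_j\in\partial D_j$ be nearest points to $x$, and let $e=\nu_j(z_j)$. Then
\begin{equation}\label{normals}
|\nu_i(z_i)+e|\le C\vartheta(\ell).
\end{equation}
If $\ell\le r\le r_0/8$ and $y\in\overline{B_r(z_j)}\setminus(D_i\cup D_j)$, then
\begin{equation}\label{slab}
|\delta_{ij}(y)-\ell|\le Cr\big(\vartheta(\ell)+\omega(r)\big).
\end{equation}
Moreover, there is a universal $R_1\le r_0/8$ such that no point lies within distance $R_1$ of three inclusions.
\end{lemma}

From now on $r_1\le R_1^2$ is a small universal constant, which will be decreased finitely many times.

\begin{prop}\label{prop}
Let $w\in X$ be $p$-harmonic in $\Omega$, with $w=c_k$ on $D_k$ and $\osc_D w\le M$. Let $x\in\Omega_*$, let $D_i,D_j$ be the two inclusions nearest to $x$, and put $\delta=\delta_{ij}(x)$ and $t=c_i-c_j$. If $\delta>r_1$, then $|\nabla w(x)|\le CM$. If $\delta\le r_1$, then for every $m\geq 1$, with $e$ as in Lemma \ref{geo},
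\begin{equation}\label{wasym}
\Big|\nabla w(x)-\frac t\delta\,e\Big|\le\kappa(\delta)\frac{|t|}\delta+C(m)M\delta^m .
\end{equation}
These estimates are local: they require the hypotheses on $w$ only in $B_{r_0/2}(x)$.
\end{prop}

To estimate $C_i-C_j$ we introduce test functions. Let $\chi$ be the piecewise linear function equal to $1$ on $[0,r_1]$ and to $0$ on $[2r_1,\infty)$. Define
\[
v_k=\chi(d_k)\,\frac{\hat d_k}{d_k+\hat d_k},\quad\text{where }\hat d_k=\min_{l\ne k}d_l,\qquad\text{and}\qquad v_S=\sum_{k\in S}v_k .
\]
Then $v_k\in X_0$, $v_k=1$ on $D_k$, and $v_k=0$ on the other inclusions. For $0<s\le r_1$ define the necks and their conductances by
\[
\cN_{kl}(s)=\{x\in\Omega:\delta_{kl}(x)<s\},\qquad \cI_{kl}(s)=\int_{\cN_{kl}(s)}\delta_{kl}^{-p}.
\]
By Lemma \ref{geo}, the necks of different pairs are disjoint. In $\cN_{kl}(s)$ we have $v_k=d_l/\delta_{kl}=1-v_l$, and all the other $v_q$ vanish. For $w$ as in Proposition \ref{prop},
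\begin{equation}\label{outside}
|\nabla v_k|\le C/s,\qquad|\nabla w|\le CM/s\qquad\text{a.e. in }\Omega_*\text{ outside the necks},
\end{equation}
and clearly
\begin{equation}\label{tail}
0\le\cI_{kl}-\cI_{kl}(s)\le Cs^{-p}.
\end{equation}

\begin{lemma}\label{flux}
Let $w$ be as in Proposition \ref{prop}. For $0<s\le r_1$,
\begin{multline}\label{neck}
\Big|\int_{\cN_{kl}(s)}A(\nabla w)\cdot\nabla v_k-A(c_k-c_l)\,\cI_{kl}(s)\Big|\\
\le\kappa(s)|c_k-c_l|^{p-1}\cI_{kl}(s)+CM^{p-1}s .
\end{multline}
For every $S\subset\{1,\dots,N\}$ there are numbers $\lambda_{kl}\in[\frac12,\frac32]$ such that
\begin{equation}\label{cut}
\Big|\int_DA(\nabla w)\cdot\nabla v_S-\sum_{k\in S,\ l\notin S}\lambda_{kl}\,A(c_k-c_l)\,\cI_{kl}\Big|\le CM^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Suppose that $C_i>C_j$, and arrange $C_1,\dots,C_N$ in increasing order. Between $C_j$ and $C_i$ there are two consecutive values that differ by at least $(C_i-C_j)/N$. Let $S$ be the set of $k$ for which $C_k$ is at least the larger of the two. Then $i\in S$, $j\notin S$, and
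\[
C_k-C_l\ge(C_i-C_j)/N\qquad\text{for }k\in S,\ l\notin S .
\]
Apply \eqref{cut} to $w=u$. The integral vanishes by \eqref{weak}, and every term of the sum is positive. Hence
\[
\tfrac12\Big(\frac{C_i-C_j}N\Big)^{p-1}\Lambda_{ij}\le CM^{p-1},
\]
which is \eqref{diff}. Proposition \ref{prop} now gives \eqref{point}, and \eqref{sup} follows because $\delta_{ij}\ge\eps_{ij}$.
\end{proof}

\subsection{Proof of Lemma \ref{geo}}

By (H1), if $z,\tilde z\in\partial D_k$ and $b=|z-\tilde z|<r_0$, then
\begin{equation}\label{flat0}
|\nu_k(\tilde z)-\nu_k(z)|\le\omega(b),\qquad|(\tilde z-z)\cdot\nu_k(z)|\le b\,\omega(b).
\end{equation}
Let $y\notin D_k$ and $|y-z|\le r\le r_0/4$. Then $y=\tilde z+d_k(y)\nu_k(\tilde z)$ for a nearest point $\tilde z$, and $|\tilde z-z|\le2r$. Thus
\begin{equation}\label{flat}
|d_k(y)-(y-z)\cdot\nu_k(z)|\le Cr\omega(r).
\end{equation}

Let $\xi=\nu_i(z_i)+e$, which we may assume is nonzero. Take $r=\sqrt\ell$ and $y=x-r\xi/|\xi|$. For $k=i,j$ we have $\xi\cdot\nu_k(z_k)=|\xi|^2/2$, so
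\[
(y-z_k)\cdot\nu_k(z_k)=d_k(x)-r|\xi|/2 .
\]
The point $y$ lies outside at least one of $D_i,D_j$. For that inclusion the left side is at least $-Cr\omega(r)$, by \eqref{flat}. Hence $|\xi|\le2\ell/r+C\omega(r)$, which proves \eqref{normals}.

For $y$ and $r$ as in \eqref{slab}, we add \eqref{flat} for $k=i$ and $k=j$ to get
\[
\delta_{ij}(y)=\ell+(y-x)\cdot\xi+O(r\omega(r)).
\]
This proves \eqref{slab}.

Finally, suppose that a point lies within $R_1$ of three inclusions. Then some point of $\Omega$ lies within $3R_1$ of all three. By \eqref{normals}, the sum of any two of the three corresponding unit normals has length at most $C\vartheta(6R_1)$. This is impossible if $R_1$ is small. \qed

\subsection{Proof of Proposition \ref{prop}}

We first construct barriers whose slope is asymptotically exact.

\begin{lemma}\label{barrier}
There is a universal $L_0\ge4$ such that the following holds if $r_1$ is small. Let $z\in\partial D_j$, $0<\ell\le r_1$, $L\ge L_0$, and
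\[
V=\{y\in B_{L\ell}(z):0<d_j(y)<2\ell\}.
\]
Then there are a supersolution $\Psi_+$ and a subsolution $\Psi_-$ of the $p$-Laplace equation in $V$, continuous on $\overline V$, such that
\begin{equation}\label{psi}
\Big|\Psi_\pm(y)-d_j(y)\mp\frac{4|y-z|^2}{L^2\ell}\Big|\le C\big(\tilde\omega(\ell)+L^{-2}\big)d_j(y)\le\frac{d_j(y)}4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d_j$ and $\nu=\nu_j$. Let $\{\chi_q\}$ be a Whitney partition of unity in $\R^n\setminus\overline D_j$. Let $z_q\in\partial D_j$ be a nearest point to the center of the $q$-th cube, and put
\[
\rho=\sum_q\chi_ql_q,\qquad l_q(y)=(y-z_q)\cdot\nu(z_q).
\]
Fix $y_0$ with $0<d(y_0)<2r_1$. Let $z_0$ be a nearest boundary point to $y_0$ and let $l(y)=(y-z_0)\cdot\nu(z_0)$, so that $l(y_0)=d(y_0)$. If $y_0\in\operatorname{supp}\chi_q$, then $|z_q-z_0|\le Cd(y_0)$. By \eqref{flat0},
\[
|l_q-l|\le Cd\omega(d),\qquad |\nabla l_q-\nabla l|\le C\omega(d)\qquad\text{at }y_0 .
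\]
We differentiate $\rho-l=\sum_q\chi_q(l_q-l)$ and use $|\nabla^a\chi_q|\le Cd^{-a}$ for $a=1,2$. For small $r_1$ this gives, in $\{0<d<2r_1\}$,
\[
|\rho-d|\le Cd\omega(d)\le d/2,\qquad\tfrac12\le|\nabla\rho|\le2,\qquad|\nabla^2\rho|\le C\omega(\rho)/\rho .
\]

For a constant $K$ to be chosen, define
\[
\Psi_\pm=f_\pm(\rho)\pm\frac{4|y-z|^2}{L^2\ell},\qquad
f_\pm(0)=0,\quad f_\pm'(s)=\exp\Big(\mp K\Big(\tilde\omega(s)+\frac s{L^2\ell}\Big)\Big).
\]
Put $b=\omega(\rho)/\rho+1/(L^2\ell)$, so that $f_\pm''(\rho)=\mp Kbf'_\pm(\rho)$. For any unit vector $\xi$ and $\mathbf a=I+(p-2)\xi\otimes\xi$, we have
\[
\pm\operatorname{tr}(\mathbf a\nabla^2\Psi_\pm)\le-\tfrac14K\min\{1,p-1\}\,bf_\pm'(\rho)+Cb\big(f_\pm'(\rho)+1\big),
\]
with $C$ independent of $K$. Fix a universal $K$ for which the right side is negative whenever $\frac12\le f'_\pm\le2$. Then take $r_1$ small and $L_0$ large, so that $\frac12\le f'_\pm\le2$ on $[0,4\ell]$ and $|\nabla\Psi_\pm|\ge\frac14-\frac8L>0$ in $V$. The choice $\xi=\nabla\Psi_\pm/|\nabla\Psi_\pm|$ shows that $\pm\operatorname{div}A(\nabla\Psi_\pm)<0$. Finally, \eqref{psi} follows from $|f_\pm'-1|\le C(\tilde\omega(\ell)+L^{-2})$ on $[0,4\ell]$ and the estimate for $\rho-d$.
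\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{normals} we may interchange $i$ and $j$, so we assume that $a:=d_j(x)\le d_i(x)$. After adding a constant to $w$ and changing its sign if necessary, $c_j=0$ and $c_i=t\ge0$. Let $z=z_j$. In Steps 1 and 2 we assume that $\ell:=\delta\le r_1$. Then $B_{R_1}(z)$ meets no third inclusion.

\smallskip\noindent{\bf STEP 1.} We show that
\begin{equation}\label{trap}
-\mu\le w\le t+\mu\quad\text{in }B_{\sqrt\ell}(z),\qquad\text{where }\mu=C(m)M\ell^{m+3/2}.
\end{equation}
Let $W$ be either $(w-t)^+$ or $(-w)^+$. It vanishes on $D_i\cup D_j$, so it is a subsolution in $B_{R_1}(z)$, and $0\le W\le M$. Let $\sqrt\ell\le r\le R_1$. By \eqref{flat} and \eqref{slab}, $\Omega\cap B_r(z)$ lies in a slab of width $Cr\vartheta(r^2)$. Hence \eqref{locmax} gives
\[
\sup_{B_{r/2}(z)}W\le C\vartheta(r^2)^{1/p}\sup_{B_r(z)}W .
\]
The factor is at most $2^{-(2m+3)}$ when $r$ is below a threshold depending only on $m$ and universal constants. Iterating from that threshold down to $\sqrt\ell$ proves \eqref{trap}. If $\sqrt\ell$ exceeds the threshold, \eqref{trap} follows from $W\le M$.

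\smallskip\noindent{\bf STEP 2.} Proof of \eqref{wasym}. Write $\vartheta=\vartheta(\ell)$ and take $L=\vartheta^{-1/2}$. For small $r_1$ we have $L\ge L_0$ and $L\ell\le\sqrt\ell$. Let $G=\Omega\cap B_{L\ell}(z)$. By \eqref{slab},
\[
|\delta_{ij}-\ell|\le C\vartheta^{1/2}\ell\qquad\text{on }\overline G .
\]
In particular $G\subset V$. By \eqref{psi} and \eqref{trap}, with $\eta=C\vartheta^{1/2}\le\frac12$, the following hold on the three parts of $\partial G$:
\[
\begin{array}{llll}
\text{on }\partial D_j:&\Psi_+\ge0,&\Psi_-\le0,&w=0;\\[2pt]
\text{on }\partial D_i:&\Psi_+\ge(1-\eta)\ell,&\Psi_-\le(1+\eta)\ell,&w=t;\\[2pt]
\text{on }\partial B_{L\ell}(z):&\Psi_+\ge4\ell,&\Psi_-\le-\ell,&-\mu\le w\le t+\mu .
\end{array}
\]
The ball $B=B_{a/2}(x)$ is contained in $G$, and $a\le\ell$. By \eqref{psi} and \eqref{flat},
\begin{equation}\label{lin}
|\Psi_\pm(y)-(y-z)\cdot e|\le C\vartheta a\qquad\text{for }y\in B .
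\end{equation}

{\bf Case 1.} $\mu\le\vartheta t$. We may assume $\vartheta\le\frac12$. The comparison principle gives
\[
\frac{t}{(1+\eta)\ell}\Psi_-\le w\le\frac t{(1-\eta)\ell}\Psi_+\qquad\text{in }G .
\]
By \eqref{lin},
\[
\Big|w(y)-\frac t\ell\,(y-z)\cdot e\Big|\le C\vartheta^{1/2}\,\frac{ta}\ell\qquad\text{in }B .
\]
Linear functions are $p$-harmonic, so \eqref{interior} yields $|\nabla w(x)-te/\ell|\le C\vartheta^{\gamma/2}t/\ell$.

{\bf Case 2.} $\mu>\vartheta t$. The comparison principle gives $|w|\le2(t+\mu)\Psi_+/\ell$ in $G$. By \eqref{lin}, \eqref{interior} and $\vartheta\ge\sqrt\ell$,
\[
|\nabla w(x)|+\frac t\ell\le C\,\frac{t+\mu}\ell\le\frac{C\mu}{\vartheta\ell}\le C(m)M\ell^m .
\]
This proves \eqref{wasym}, with $\kappa=C\vartheta^{\gamma/2}$.

\smallskip\noindent{\bf STEP 3.} Let $\delta>r_1$. Then every inclusion other than $D_j$ is at distance more than $r_1/2$ from $x$. Put $\ell=r_1/(8L_0)$. If $a\ge\ell$, apply \eqref{interior} in $B_\ell(x)$. If $a<\ell$, apply Lemma \ref{barrier} with $L=L_0$. Then $V\subset\Omega$, $\Psi_+\ge0$ on $\partial V\cap\partial D_j$, and $\Psi_+\ge\ell$ on the rest of $\partial V$. Hence $|w|\le M\Psi_+/\ell$ in $V$. In particular $|w|\le CMa$ in $B_{a/2}(x)$, and \eqref{interior} gives $|\nabla w(x)|\le CM$.

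All the arguments above take place in $B_{r_0/2}(x)$.
\end{proof}

\subsection{Proof of Lemma \ref{flux}}

Write $t=c_k-c_l$ and $\delta=\delta_{kl}$. At almost every point of $\cN_{kl}(s)$ we have $\nabla d_l=e$, the normal of $\partial D_l$ at the nearest point. Also $\nabla d_k=-e+O(\vartheta(\delta))$ by \eqref{normals}. Therefore
\[
\nabla v_k=\frac{d_k\nabla d_l-d_l\nabla d_k}{\delta^2}=\frac{e+O(\vartheta(\delta))}\delta .
\]
Fix $m$ with $(m-1)(p-1)\ge2$ and apply \eqref{wasym}. At points where $|t|\ge M\delta^m$ we get $\nabla w=\frac t\delta(e+O(\kappa(\delta)+\delta))$. Thus
\[
\big|A(\nabla w)\cdot\nabla v_k-A(t)\delta^{-p}\big|\le\kappa(s)|t|^{p-1}\delta^{-p}.
\]
At the other points, $|\nabla w|+|t|/\delta\le CM\delta^{m-1}$, so both terms on the left are bounded by $CM^{p-1}s$. Integration gives \eqref{neck}.

For \eqref{cut}, fix a universal $s$ with $\kappa(s)\le\frac12$. The function $v_S$ is constant in $\cN_{kl}(s)$ if $k,l$ are both in $S$ or both outside $S$. It equals $v_k$ there if $k\in S$ and $l\notin S$. Now \eqref{cut} follows from \eqref{neck}, \eqref{outside}, \eqref{tail} and $|c_k-c_l|\le M$. \qed

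\section{Proof of Theorem \ref{thm2}}\label{s3}

Estimate \eqref{asym} is \eqref{wasym} for $w=u$. To prove \eqref{kirch}, we may assume by homogeneity that $M=1$, so that $\tau\le1$. Proposition \ref{prop} and Lemma \ref{flux} apply to both $u$ and $u_0$.

\smallskip\noindent{\bf STEP 1.} We show that $|u-u_0|\le\tau$. Let $c_0$ be the value of $u_0$ on the inclusions, and suppose that $b:=c_0-\max_kC_k>0$. The function $\phi=\min\{(u_0-u)^+,b\}$ belongs to $W_0^{1,p}(D)$ and equals $b$ on every inclusion. It is therefore a test function for both problems, and
\[
\int_D\big(A(\nabla u_0)-A(\nabla u)\big)\cdot\nabla\phi=0 .
\]
By strict monotonicity $\nabla\phi=0$. Hence $\phi=0$, a contradiction. In the same way $c_0\ge\min_kC_k$. The comparison principle in $\Omega$ now gives the claim.

\smallskip\noindent{\bf STEP 2.} By \eqref{weak} and the definition of $Q_i$,
\[
Q_i[\varphi]=\int_\Omega\big(A(\nabla u)-A(\nabla u_0)\big)\cdot\nabla v_i .
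\]
Let $s,\eta\in(0,r_1]$. We split the support of $\nabla v_i$ into three parts.

The first part consists of the necks $\cN_{ij}(s)$, $j\ne i$. By \eqref{diff}, $|C_i-C_j|^{p-1}\cI_{ij}\le C$. So \eqref{neck}, applied to $u$ and to $u_0$, and \eqref{tail} show that this part contributes
\[
\sum_{j\ne i}\cI_{ij}A(C_i-C_j)+O\big(\kappa(s)+s+\tau^{p-1}s^{-p}\big).
\]

The second part consists of the remaining points within distance $\eta$ of an inclusion. It has measure at most $C\eta$ by (H1). By \eqref{outside} it contributes $O(\eta s^{-p})$.

On the third part, \eqref{interior} and Step 1 give
\[
|\nabla u|+|\nabla u_0|\le C/\eta,\qquad |\nabla u-\nabla u_0|\le C\tau^\gamma/\eta .
\]
Its contribution is $O(s^{-1}\eta^{1-p}\tau^{\gamma'})$, where $\gamma'=\gamma\min\{1,p-1\}$.

The left side of \eqref{kirch} is thus at most
\[
C\inf_{0<s,\eta\le r_1}\Big(\kappa(s)+s+\eta s^{-p}+\tau^{p-1}s^{-p}+s^{-1}\eta^{1-p}\tau^{\gamma'}\Big).
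\]
This is a universal nondecreasing function of $\tau$. Choosing first $s$ and then $\eta$, we see that it tends to $0$ with $\tau$. \qed

\section{Proof of Theorem \ref{thm3}}\label{s4}

\subsection{Proof of (i)}

Let $h$ minimize $\int_D|\nabla h|^2$ among the functions in $X_0$ with $h|_{D_i}-h|_{D_j}=1$, and let $E$ be the minimum. Use $v_S$ as a competitor, where $S$ attains the minimum in \eqref{defI}. Since $|\nabla v_k|\le1/\delta_{kl}$ in $\cN_{kl}(r_1)$, we get
\[
E\le C+\Lambda_{ij}\le C\Lambda_{ij}.
\]
Let $T$ be the truncation to the interval $[h|_{D_j},h|_{D_i}]$. Then $T(h)-T(0)$ is a competitor whose energy is at most $E$, so it equals $h$. Hence $|h|\le1$.

The Euler--Lagrange equation reads
\[
\int_D\nabla h\cdot\nabla\phi=E\,\big(\phi|_{D_i}-\phi|_{D_j}\big)\qquad\text{for }\phi\in X_0 .
\]
Let $Y=\{x\in\R^n:\dist(x,\partial D)<r_0\}$ and $\varphi\in C_c^\infty(Y)$. Taking $\phi=u-\varphi$ here and $\phi=h$ in \eqref{weak}, we obtain
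\begin{equation}\label{dual}
E\,(C_i-C_j)=-\int_D\nabla h\cdot\nabla\varphi=\int_Dh\,\Delta\varphi .
\end{equation}

Suppose that (i) fails. By \eqref{dual} there is a sequence of configurations in the same $D$, with the same $N,i,j,r_0,\omega,\varrho$, whose functions $h^{(q)}$ satisfy $\int_D h^{(q)}\Delta\varphi\to0$ for all $\varphi\in C_c^\infty(Y)$. Extend $h^{(q)}$ by zero. Along a subsequence, $h^{(q)}\to h^*$ weakly-$*$ in $L^\infty(\R^n)$. Then $h^*$ is harmonic in $Y$ and vanishes outside $D$. Each ball $B_{r_0}(z)$ with $z\in\partial D$ meets $\R^n\setminus\overline D$, so $h^*=0$ in $Y$.

Let $y_q$ and $\Gamma_q$ be the points and paths given by the accessibility of $D_i$. After passing to a further subsequence, $y_q\to y$ and $d_i(y_q)\to b\ge\varrho$. Also $\Gamma_q$ converges in the Hausdorff distance to a compact connected set $\Gamma\subset\overline D$, which contains $y$ and meets $\partial D$. The open set
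\[
\{\dist(\cdot,\Gamma)<\varrho\}\cup B_b(y)
\]
is connected and meets $Y$. Each of its points either lies in $Y$ or has a neighborhood in which $h^{(q)}$ is harmonic for large $q$. So $h^*$ is harmonic in this set, and hence vanishes there. In particular $h^{(q)}\to0$ locally uniformly in $B_b(y)$.

On a shortest segment from $y_q$ to $D_i$, all other inclusions are at distance at least $\varrho$. By Proposition \ref{prop}, $|\nabla h^{(q)}|\le C/\varrho$ on this segment. It follows that $h^{(q)}|_{D_i}\to0$. Likewise $h^{(q)}|_{D_j}\to0$. This contradicts $h^{(q)}|_{D_i}-h^{(q)}|_{D_j}=1$. \qed

\subsection{Proof of (ii)}

We show that
\begin{equation}\label{Qpos}
Q_1[x_n]\ge c .
\end{equation}
This is enough. Indeed $M\asymp1$, so by \eqref{kirch} either $\cI_{12}|C_1-C_2|^{p-1}\ge c/2$, or $|C_1-C_2|$ is bounded below by a universal constant. Since $\cI_{12}\ge c$, both alternatives give \eqref{lower}.

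Let $c_0$ be the value of $u_0$ on the inclusions. Replacing $u_0(x)$ by $-u_0(x',-x_n)$ and interchanging the reflected inclusions does not change $Q_1$. So we may assume that $c_0\ge0$. Put
\[
W=(u_0-x_n-c_0)^+,\qquad U=x_n+W=\max\{x_n,u_0-c_0\},\qquad\sigma=A(\nabla u_0)-e_n .
\]
Then $W\in W_0^{1,p}(D)$, $W=0$ on $D_1$, and $W=|x_n|$ on $D_2$. For $0<\eta<\min_{\overline D_2}|x_n|$, the function $\phi_\eta=\min\{W/\eta,1\}$ equals $0$ on $D_1$ and $1$ on $D_2$. A constant vector field is divergence free, and $A$ is monotone with $A(e_n)=e_n$. Therefore
\begin{equation}\label{mono}
\int_D\sigma\cdot\nabla\phi_\eta=-Q_2=Q_1,\qquad\sigma\cdot\nabla\phi_\eta\ge0\quad\text{a.e.}
\end{equation}

Let $z$ be a lowest point of $\overline D_2$ and let $a=-z_n$. By (H1), $D_2$ contains a ball of universal radius, so $a\ge c$. Put
\[
\zeta=(-a-U)^+,\qquad\zeta_0=(-a-x_n)^+ .
\]
Then $0\le\zeta\le\zeta_0\le\diam D$ in $D$, $\zeta-\zeta_0\in W_0^{1,p}(D)$, and $\zeta=0$ on $D_2$. The product $\zeta\phi_\eta\in W_0^{1,p}(D)$ vanishes on both inclusions, so $\int_D\sigma\cdot\nabla(\zeta\phi_\eta)=0$. By \eqref{mono},
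\[
-\int_D\phi_\eta\,\sigma\cdot\nabla\zeta=\int_D\zeta\,\sigma\cdot\nabla\phi_\eta\le Q_1\diam D .
\]
Now let $\eta\to0$. Almost everywhere, $\nabla U=\nabla u_0$ on $\{W>0\}$ and $\nabla U=e_n$ on $\{W=0\}$. Hence, with all sets taken inside $D$,
\[
\int_{\{U<-a\}}\big(|\nabla U|^p-\partial_nU\big)\le Q_1\diam D .
\]
By convexity, $|\xi|^p-\xi_n\ge(p-1)(\xi_n-1)$. Moreover,
\[
\int_{\{U<-a\}}\partial_nU=-\int_D\partial_n\zeta=-\int_D\partial_n\zeta_0=|\{x_n<-a\}| .
\]
Since $U\ge x_n$, we conclude that
\[
(p-1)\,\big|\{x_n<-a\le U\}\big|\le Q_1\diam D .
\]
By Proposition \ref{prop}, $|\nabla u_0|\le C$ in $D_*$. Thus $U\ge u_0-c_0\ge-a$ in a ball of universal radius centered at $z$. The lower half of this ball lies in $\{x_n<-a\le U\}$, which proves \eqref{Qpos}. \qed

\subsection{Proof of (iii)}

In this subsection constants may depend on $\varrho$. Let $z_i\in\partial D_i$ and $z_j\in\partial D_j$ be the exposed points. Replace $r_0$ by $\min\{r_0/4,\varrho/10\}$. Then $B_{4r_0}(z_i)$ and $B_{4r_0}(z_j)$ are disjoint subsets of $D$, and each is at distance at least $6r_0$ from all inclusions but its own.

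For a small $\theta>0$ to be chosen, define two electrodes and the new domain by
\[
E_k=\overline{B_{r_0}(z_k)}\cap\{d_k\ge\theta\}\quad(k=i,j),\qquad\widetilde D=D\setminus(E_i\cup E_j).
\]
Removing the electrodes changes each $\cI_{kl}$ by at most a bounded factor, so we keep the numbers computed in $D$. Choose $\varphi$ with $|\varphi|\le1$, equal to $1$ near $E_i$, to $-1$ near $E_j$, and to $0$ near $\partial D$. Let $u$ be the solution in $\widetilde D$, extended by $\pm1$ to the electrodes. Below, $C$ and $c$ do not depend on $\theta$.

If $C_i>\frac12$ and $C_j<-\frac12$, then \eqref{lower} is immediate. By symmetry we may thus assume that $C_i\le\frac12$.

Let $0\le\zeta\le1$ be a cutoff function which equals $1$ on $B_{2r_0}(z_i)$ and is supported in $B_{3r_0}(z_i)$. Put
\[
\phi=\zeta\,\frac{(u-C_i)^+}{1-C_i},\qquad J=\int_{\widetilde D}A(\nabla u)\cdot\nabla\phi .
\]
By the local form of Proposition \ref{prop}, $|\nabla u|\le C$ on the support of $\nabla\zeta$. Hence
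\[
J\ge\tfrac12\int_{B_{2r_0}(z_i)}|\nabla(u-C_i)^+|^p-C .
\]
Take the coordinates of (H1) at $z_i$. Over each $x'$ in a disc of fixed radius, a vertical segment of length $C\theta$ joins $\partial D_i$ to $E_i$. Along it, $(u-C_i)^+$ increases by at least $\frac12$. H\"older's inequality gives
\begin{equation}\label{Jlow}
J\ge c\,\theta^{1-p}-C .
\end{equation}

Call $(k,l)$ a \emph{step} if $A(C_k-C_l)\cI_{kl}\ge1$. Let $S$ consist of $i$ and of all indices that can be reached from $i$ by a chain of steps. Suppose that $j\notin S$, and put $\tilde v=\zeta+(1-\zeta)v_S$. Then $\phi-\tilde v$ belongs to $W_0^{1,p}(\widetilde D)$ and is constant on each inclusion. So
\[
J=\int_{\widetilde D} A(\nabla u)\cdot\nabla\tilde v .
\]
The gradient $\nabla\tilde v$ coincides with $\nabla v_S$ in the necks $\cN_{kl}(r_1)$ and is bounded elsewhere. Its support is at distance more than $r_0/2$ from $\partial\widetilde D$. The proof of \eqref{cut} therefore applies with constants independent of $\theta$. No step leaves $S$, so
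\[
J\le C+\sum_{k\in S,\ l\notin S}\lambda_{kl}A(C_k-C_l)\cI_{kl}\le C .
\]
We fix $\theta$ so small that this contradicts \eqref{Jlow}.

Thus there is a chain of steps from $i$ to $j$, and the potentials decrease along it. One of its steps $(k,l)$ crosses a cut that attains $\Lambda_{ij}$. For this step $\cI_{kl}\le\Lambda_{ij}$, and so
\[
(C_i-C_j)^{p-1}\Lambda_{ij}\ge(C_k-C_l)^{p-1}\cI_{kl}\ge1 .
\]
The proof of Theorem \ref{thm3} is complete. \qed

\section{Proof of Corollary \ref{cor} and examples}\label{s5}

\subsection{Proof of Corollary \ref{cor}}

The set $\Sigma'$ is a compact subset of $U'$. Near the contact set, the distance to each of the two Lipschitz graphs is comparable to the vertical distance. Away from the contact set, $\delta_{12}\asymp1$ for small $\eps$, and also $\eps+g\asymp1$. Hence $\delta_{12}(x)\asymp\eps+g(x')$ in the part of $\Omega$ inside the cylinder, and
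\[
\eps_{12}\asymp\eps,\qquad\cI_{12}\asymp\int_{U'}\frac{dx'}{(\eps+g)^{p-1}}=\eps^{1-p}\Theta(\eps).
\]
Since $\Theta\le|U'|$, the upper bounds follow from Theorem \ref{thm1}. By dominated convergence, $\Theta(\eps)$ decreases to $|\Sigma'|$ as $\eps\downarrow0$. It remains to prove the lower bound for $K$.

In case (b), the hyperplane $\{x_n=\eps/2\}$ separates $\overline D_1$ from $\overline D_2$, and Theorem \ref{thm3}(ii) applies.

In case (a), let $G$ be the unbounded component of $\R^n\setminus\overline{D_1^0\cup D_2}$. If $\partial G\subset\partial D_1^0$, then $G$ is open and closed in the connected set $\R^n\setminus\overline{D_1^0}$. This is impossible, because that set contains $D_2$. So $\partial G$ contains a point $z\in\partial D_2\setminus\overline{D_1^0}$. For small $s>0$ the point $z+s\nu_2(z)$ lies in $G$, and it can be joined to $\partial D$ within $G$. Thus $D_2$ is $\varrho$-accessible for all small $\eps$, with a fixed $\varrho$. The same holds for $D_1$, and Theorem \ref{thm3}(i) applies. \qed

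\subsection{Some special gaps}\label{examples}

Write $d(x')=\dist(x',\Sigma')$.

(1) \emph{Convex contact sets.} Let $p=2$, let $\Sigma'$ be convex, and let $g\asymp d^2$. By Steiner's formula, the area of $\{d=r\}$ is comparable to $\sum_{k=0}^{n-2}V_k(\Sigma')r^{n-2-k}$, where $V_k$ are the intrinsic volumes and $V_0=1$. The coarea formula gives
\[
\Theta(\eps)\asymp|\Sigma'|+\sum_{k=0}^{n-2}V_k(\Sigma')\,\rho_{n-k}(\eps).
\]
The denominator in \eqref{old} keeps only $|\Sigma'|$ and the term $k=0$. For $n\ge3$ the other terms can dominate when $\Sigma'$ is thin. For instance, for a segment in $\R^3$ the true rate is $\eps^{-1/2}$, and not $(\eps|\ln\eps|)^{-1}$.

(2) \emph{Lower-dimensional and fractal contact sets.} Suppose that $g\asymp d^q$ and that $|\{d<r\}|\asymp r^\alpha$ for small $r$, where $\alpha>0$. From
\[
\Theta(\eps)=(p-1)\int_0^\infty\frac{|\{g<\eps s\}|}{(1+s)^{p}}\,ds
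\]
we obtain
\[
\Theta(\eps)^{-\frac1{p-1}}\asymp
\begin{cases}
\eps^{-\frac{\alpha}{q(p-1)}},&\alpha<q(p-1),\\
\eps^{-1}|\ln\eps|^{-\frac1{p-1}},&\alpha=q(p-1),\\
\eps^{-1},&\alpha>q(p-1).
\end{cases}
\]
A point contact has $\alpha=n-1$, and we recover the rates of \cite{bly1,clx,gn,cs,dx}.

(3) \emph{The leading term.} Suppose that $\nabla h_1=\nabla h_2=0$ on $\Sigma'$, as in case (b), and that $\eps^{1-p}\Theta(\eps)\to\infty$. As $\eps+g(x')\to0$, we have $\delta_{12}=(1+o(1))(\eps+g)$ and $e\to e_n$. Hence $\cI_{12}=(1+o(1))\eps^{1-p}\Theta(\eps)$. For fixed $\varphi$, \eqref{asym} and \eqref{two} give
\[
\nabla u(x)=\frac{\eps}{\eps+g(x')}\,\frac{A^{-1}(Q_1[\varphi])\,e_n+o(1)}{\Theta(\eps)^{1/(p-1)}}+O\big((\eps+g(x'))^m\big)
\]
as $\eps+g(x')\to0$. If $|\Sigma'|>0$, we may replace $\Theta(\eps)$ by $|\Sigma'|$. This is the form of the leading term found in \cite{dx} for a convex face, now for an arbitrary $\Sigma'$ and an arbitrary $g$.

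\begin{thebibliography}{99}

\bibitem{akl} H. Ammari; H. Kang; M. Lim, Gradient estimates for solutions to the conductivity problem. Math. Ann. 332 (2005), 277--286.

\bibitem{bly1} E. Bao; Y.Y. Li; B. Yin, Gradient estimates for the perfect conductivity problem. Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{bly2} E. Bao; Y.Y. Li; B. Yin, Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions. Comm. Partial Differential Equations 35 (2010), 1982--2006.

\bibitem{bk} L. Berlyand; A. Kolpakov, Network approximation in the limit of small interparticle distance of the effective properties of a high-contrast random dispersed composite. Arch. Ration. Mech. Anal. 159 (2001), 179--227.

\bibitem{clx} Y. Chen; H.G. Li; L.J. Xu, Optimal gradient estimates for the perfect conductivity problem with $C^{1,\alpha}$ inclusions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 953--979.

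\bibitem{cs} G. Ciraolo; A. Sciammetta, Stress concentration for closely located inclusions in nonlinear perfect conductivity problems. J. Differential Equations 266 (2019), 6149--6178.

\bibitem{db} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. Nonlinear Anal. 7 (1983), 827--850.

\bibitem{dx} H. Dong; L.J. Xu, Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions. arXiv:2601.09435 (2026).

\bibitem{dy} H. Dong; Z. Yang, Recent developments on elliptic equations from composites. arXiv:2604.03584 (2026).

\bibitem{dyz} H. Dong; Z. Yang; H. Zhu, Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian. Math. Ann. 390 (2024), 5005--5051.

\bibitem{g} Y. Gorb, Singular behavior of electric field of high contrast concentrated composites. arXiv:1401.6556 (2014).

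\bibitem{gn} Y. Gorb; A. Novikov, Blow-up of solutions to a $p$-Laplace equation. Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{hkm} J. Heinonen; T. Kilpel\"ainen; O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations. Oxford University Press, 1993.

\bibitem{jlx} H.J. Ju; H.G. Li; L.J. Xu, Blowup analysis for the perfect conductivity problem with convex but not strictly convex inclusions. arXiv:1802.01404 (2018).

\bibitem{k} J.B. Keller, Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders. J. Appl. Phys. 34 (1963), 991--993.

\bibitem{llby} H.G. Li; Y.Y. Li; E.S. Bao; B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions. Quart. Appl. Math. 72 (2014), 589--596.

\bibitem{lly} H.G. Li; Y.Y. Li; Z. Yang, Asymptotics of the gradient of solutions to the perfect conductivity problem. Multiscale Model. Simul. 17 (2019), 899--925.

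\bibitem{lie1} G.M. Lieberman, Regularized distance and its applications. Pacific J. Math. 117 (1985), 329--352.

\bibitem{lie2} G.M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations. Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{me} C. Mercuri, Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane. arXiv:2609.34204 (2026).

\bibitem{no} A. Novikov, A discrete network approximation for effective conductivity of non-Ohmic high-contrast composites. Commun. Math. Sci. 7 (2009), 719--740.

\bibitem{t} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations. J. Differential Equations 51 (1984), 126--150.

\bibitem{w} K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations. Math. Scand. 21 (1967), 17--37.

\bibitem{y} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape. SIAM J. Appl. Math. 67 (2007), 714--730.

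\end{thebibliography}
\end{document}
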